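\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=2.5cm,vmargin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ht}{\mathcal{H}^{2}}
\newcommand{\Ld}{\mathcal{L}^{d}}
\newcommand{\Qf}{\mathcal{Q}f}
\newcommand{\Rg}{\mathcal{R}g}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title[Free discontinuity functionals with measurable non-standard growth]{Semicontinuity and relaxation of free discontinuity functionals with measurable non-standard growth}
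\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower semicontinuity and a relaxation formula for free discontinuity functionals whose bulk density grows like a superlinear function $\psi(x,|\nabla u|)$ that is merely measurable in $x$. No power-type bound from below is required, so $L\log L$ growth is allowed. Lower semicontinuity does not need the doubling condition either. We also obtain an integral representation theorem for measurable $\psi$. Two counterexamples delimit the theory. The doubling condition cannot be dropped from the relaxation formula, and in the double phase case the cell formula for the surface density of an abstract functional may fail as soon as $q/p>1+\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Energies of the form
\begin{equation}\label{G}
\G(u,A):=\int_A f(x,\nabla u)\,dx+\int_{J_u\cap A}g(x,[u],\nu_u)\,d\Hd
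\end{equation}
describe brittle materials. For a composite, the growth of $f$ may change from point to point, and one assumes that $f(x,\xi)$ is comparable with a function $\psi(x,|\xi|)$. The model cases are the variable exponent $t^{p(x)}$ and the double phase $t^p+\mathsf a(x)t^q$.

For $\psi=t^p$, the lower semicontinuity of quasiconvex bulk energies in $SBV$ is due to Ambrosio \cite{A94}, and Kristensen \cite{K} extended it by means of Young measures. Integral representation and relaxation were studied in \cite{BCP,BFLM}. Log-H\"older variable exponents are treated in \cite{DLV,SSS}. The most general results we know of are those of Almi, Reggiani and Solombrino \cite{ARS}. They assume that $\psi$ is a generalized $\Phi$-function with the following properties:
\begin{itemize}
\item[-] it is nondegenerate in $x$, condition (A0);
\item[-] $\psi/t^p$ is almost increasing for some $p>1$, condition (aInc);
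\item[-] it is doubling, condition (aDec).
\end{itemize}
In addition they need continuity in $x$. For lower semicontinuity this is a local comparison between $\sup_B\psi$ and $\inf_B\psi$ on small balls $B$. For relaxation and integral representation it is a quantitative condition, called (adA1). This condition asks for log-H\"older continuity of $p(\cdot)$, and it holds for the double phase when $\mathsf a\in C^{0,\alpha}$ and $q/p\le1+\alpha$. Growth of type $L\log L$ is left open in \cite{ARS}, where an earlier semicontinuity result of Leone and Verde for autonomous integrands is recalled. Among later works, \cite{LSSV} proves the existence of strong minimizers under a stronger continuity condition. In the Sobolev setting, \cite{APS} treats homogenization with measurable growth functions lying between two powers.

We examine which of these hypotheses are needed. In \emph{lower semicontinuity} (Theorem~\ref{t:lsc}) none of them is: it is enough that $\psi$ be nondecreasing and superlinear in $t$. The \emph{relaxation formula}
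\begin{equation}\label{formula}
\overline\G(u,A)=\int_A\Qf(x,\nabla u)\,dx+\int_{J_u\cap A}\Rg(x,[u],\nu_u)\,d\Hd
\end{equation}
holds for every superlinear doubling $\psi$ which is integrable in $x$ (Theorem~\ref{t:rel}). This covers measurable exponents, double phases with arbitrary $1<p<q$, degenerate weights and $L\log L$ growth. Doubling is used only to relax the surface term. One would like to remove it there as well, but Theorem~\ref{t:cx2} shows that \eqref{formula} then becomes false.

For the \emph{integral representation} of abstract functionals (Theorem~\ref{t:rep}), the bulk part needs no regularity in $x$. The same is true of the surface part if the functional depends continuously on the traces, in the sense of \cite{BCP}. Without this continuity, Theorem~\ref{t:cx1} shows that the threshold $q/p\le 1+\alpha$ of \cite{ARS} is exact.

The proofs use neither Poincar\'e inequalities nor maximal function estimates in Orlicz spaces. The lower bound rests on a Lipschitz truncation which loses only a factor $1+\gamma$ in the constant. For Sobolev maps such a truncation is due to M\"uller \cite{M}, who sharpened a lemma of Zhang \cite{Z}. We give a short proof in $BV$, using the variable radius mollification of \cite{SU}. We combine it with Young measures, as in \cite{K}, so that $x$ is frozen before $\psi$ enters. For the upper bounds we modify functions by acting on their range and by cutting along small surfaces, and neither operation is sensitive to oscillations of $\psi$ in $x$. The representation theorem joins the global method of \cite{BFM,BFLM} to the idea, taken from \cite{BDM}, of proving locality on Borel sets and then applying a Lusin type theorem. The reduction of surface problems to piecewise constant functions by the coarea formula is borrowed from \cite{BCP,CDSZ}.

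\subsection*{Outlook and open problems}
Theorem~\ref{t:cx1} disproves the cell formula. We do not know whether, with no continuity in $x$ or in the traces, some other surface density always exists. Anisotropic growth is not considered here. Mere $(p,q)$-bounds on $f$ cannot replace our two-sided condition in Theorem~\ref{t:lsc}, by the examples of \cite{BM}.

\subsection*{Plan of the paper}
Sections~\ref{s:not} and~\ref{s:main} contain the notation and the statements, and Section~\ref{s:pre} the preliminaries. The truncation lemma and the resulting Jensen inequality are proved in Section~\ref{s:tr}. Sections~\ref{s:rep}--\ref{s:rel} deal with representation, semicontinuity and relaxation. The counterexamples are in Section~\ref{s:cx}.

\section{Notations}\label{s:not}

The set $\Omega\subset\R^d$, $d\ge2$, is bounded and open, and $\mathcal A(\Omega)$ is the family of its open subsets. We write $|E|$ for the Lebesgue measure of $E$, $\omega_k$ for the volume of the unit ball of $\R^k$, and $\R^m_0:=\R^m\setminus\{0\}$. Matrices carry the Frobenius norm. We set $\ell_{x_0,u_0,\xi}(x):=u_0+\xi(x-x_0)$. The function $u_{x_0,\fa,\fb,\nu}$ equals $\fa$ where $(x-x_0)\cdot\nu>0$ and $\fb$ elsewhere.

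For $GSBV$ functions we follow \cite{AFP}. Thus $\nabla u$, $J_u$, $\nu_u$, $u^\pm$ and $[u]=u^+-u^-$ are the approximate gradient, the jump set, its normal, the traces and the jump. Relations between jump sets are understood up to $\Hd$-null sets. We define
\[
GSBV^\psi(A):=\Big\{u\in GSBV(A;\R^m):\ \int_A\psi(x,|\nabla u|)\,dx+\Hd(J_u)<\infty\Big\},
\]
and we write $GSBV^1(A)$ when $\psi(x,t)=t$.

\section{Main Results}\label{s:main}

A \emph{growth function} is a jointly measurable $\psi\colon\Omega\times[0,\infty)\to[0,\infty)$ which is nondecreasing in the second variable. We consider three conditions, in which the inequalities are required for a.e.\ $x$ and all $t\ge 0$.
\begin{itemize}
\item[(S)] For every $s>0$ there is $\Psi_s\in L^1(\Omega)$ such that $st\le\psi(x,t)+\Psi_s(x)$.
\item[(I)] $\psi(\cdot,t)\in L^1(\Omega)$ for every $t\geq0$.
\item[(D)] There are $C>0$ and $\Psi\in L^1(\Omega)$ such that $\psi(x,2t)\le C\psi(x,t)+\Psi(x)$.
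\end{itemize}

We begin with functionals $\F(u,B)\in[0,\infty)$, defined for $u\in GSBV^\psi(\Omega)$ and Borel sets $B\subset\Omega$. As in \cite{ARS}, we assume:
\begin{itemize}
\item[(H1)] $\F(u,\cdot)$ is a Borel measure;
\item[(H2)] $\F(\cdot,A)$ is lower semicontinuous for the convergence in measure, for all $A\in\mathcal A(\Omega)$;
\item[(H3)] $\F(u,A)=\F(v,A)$ if $A\in\mathcal A(\Omega)$ and $u=v$ a.e.\ in $A$;
\item[(H4)] for some $0<a<b$,
\[
a\Big(\int_B\psi(x,|\nabla u|)\,dx+\Hd(J_u\cap B)\Big)\le\F(u,B)\le b\Big(\int_B(1+\psi(x,|\nabla u|))\,dx+\Hd(J_u\cap B)\Big).
\]
\end{itemize}
We shall also refer to two further properties:
\begin{itemize}
\item[(H5)] $\F(u+c,\cdot)=\F(u,\cdot)$ for all $c\in\R^m$;
\item[(H6)] there is a modulus of continuity $\omega$ such that, for all Borel sets $B\subset J_u\cap J_v$ and with $\nu_u=\nu_v$ on $B$,
\[
|\F(u,B)-\F(v,B)|\le\int_B\omega(|u^+-v^+|+|u^--v^-|)\,d\Hd .
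\]
\end{itemize}
Let $\mm(u,A)$ be the infimum of $\F(v,A)$ over all $v\in GSBV^\psi(\Omega)$ equal to $u$ near $\partial A$, and put
\[
f_\F(x_0,u_0,\xi):=\limsup_{\e\to0}\frac{\mm(\ell_{x_0,u_0,\xi},B_\e(x_0))}{\omega_d\e^d},\qquad
g_\F(x_0,\fa,\fb,\nu):=\limsup_{\e\to0}\frac{\mm(u_{x_0,\fa,\fb,\nu},B_\e(x_0))}{\omega_{d-1}\e^{d-1}}.
\]

\begin{thm}[Integral representation]\label{t:rep}
Let $\psi$ satisfy \textup{(S), (I), (D)} and let $\F$ satisfy \textup{(H1)--(H4)}. Then, for all $u\in GSBV^\psi(\Omega)$ and all Borel sets $B\subset\Omega$,
\begin{equation}\label{repb}
\F(u,B\setminus J_u)=\int_Bf_\F(x,u,\nabla u)\,dx .
\end{equation}
If \textup{(H6)} holds as well, then
\begin{equation}\label{reps}
\F(u,B\cap J_u)=\int_{B\cap J_u}g_\F(x,u^+,u^-,\nu_u)\,d\Hd .
\end{equation}
\end{thm}

We turn to the functional \eqref{G}. On the bulk density we assume:
\begin{itemize}
\item[(f)] $f\colon\Omega\times\R^{m\times d}\to[0,\infty)$ is a Carath\'eodory function and $a\psi(x,|\xi|)\le f(x,\xi)\le b(1+\psi(x,|\xi|))$.
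\end{itemize}
We denote by $\Qf(x,\cdot)$ the quasiconvex envelope of $f(x,\cdot)$.

\begin{thm}[Lower semicontinuity]\label{t:lsc}
Assume \textup{(S)} and \textup{(f)}, and let $A\in\mathcal A(\Omega)$. Let $u_k,u\in GSBV^1(A)$ be such that $u_k\to u$ in measure and $\sup_k\Hd(J_{u_k})<\infty$. Then
\[
\int_A\Qf(x,\nabla u)\,dx\le\liminf_{k\to\infty}\int_Af(x,\nabla u_k)\,dx .
\]
\end{thm}

For quasiconvex $f$ this can be added to any semicontinuity theorem for the surface term. In particular, the continuity condition and (aDec) can be deleted from \cite[Theorem 3.3]{ARS}.

On the surface density $g\colon\Omega\times\R^m_0\times\Sf^{d-1}\to(0,\infty)$ we keep the hypotheses of \cite[Theorem 3.4]{ARS}:
\begin{itemize}
\item[(g)] $g$ is continuous, $0<\alpha_1\le g\le\alpha_2$, and $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$. There is $c>0$ such that $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ whenever $c|\zeta_1|\le|\zeta_2|$.
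\end{itemize}
The $BV$-elliptic envelope of $g$ is given by the cell formula
\begin{equation}\label{Rg}
\Rg(x,\zeta,\nu):=\frac1{\omega_{d-1}}\inf_w\int_{J_w}g(x,[w](y),\nu_w(y))\,d\Hd(y),
\end{equation}
where $w\in SBV(B_1;\R^m)$ takes finitely many values and equals $u_{0,\zeta,0,\nu}$ near $\partial B_1$. Finally, $\overline\G(u,A)$ is the infimum of $\liminf_k\G(u_k,A)$ over the sequences in $GSBV^\psi(A)$ converging to $u$ in measure.

\begin{thm}[Relaxation]\label{t:rel}
Assume \textup{(S), (I), (f), (g)}. Let $A\in\mathcal A(\Omega)$ and $u\in GSBV^\psi(A)$. Then
\begin{equation}\label{two}
\int_{J_u}\Rg(x,[u],\nu_u)\,d\Hd\le\overline\G(u,A)-\int_A\Qf(x,\nabla u)\,dx\le\int_{J_u}g(x,[u],\nu_u)\,d\Hd .
\end{equation}
The first inequality is an equality if
\begin{equation}\label{heart}
\int_A\psi(x,\lambda|\nabla u|)\,dx<\infty\qquad\text{for every }\lambda>0 .
\end{equation}
In particular, \eqref{formula} holds on the whole of $GSBV^\psi(A)$ if $\psi$ satisfies \textup{(D)}, or if $g=\Rg$.
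\end{thm}

The last two theorems show that (H6) cannot be omitted in Theorem~\ref{t:rep}, and that \eqref{heart} cannot be omitted in Theorem~\ref{t:rel}.

\begin{thm}\label{t:cx1}
Let $\Omega=(-1,1)^d$, $m=1$, $\alpha\in(0,1]$, $p>1$ and $q>p(1+\alpha)$. There are a nonnegative $\mathsf a\in C^{0,\alpha}(\overline\Omega)$ and a functional $\F$ satisfying \textup{(H1)--(H5)} with $\psi=t^p+\mathsf a(x)t^q$ for which \eqref{reps} is false.
\end{thm}

If instead $q\le p(1+\alpha)$, then \eqref{reps} follows from (H1)--(H4) by \cite[Theorem 3.1 and Section 4.3]{ARS}.

\begin{thm}\label{t:cx2}
Let $d=3$ and $m=1$. There are a growth function $\psi$, a density $g=g(\nu)$ satisfying \textup{(g)}, and $u\in GSBV^\psi(\Omega)$ such that \eqref{formula} is false for $f=\psi(x,|\xi|)$ and $A=\Omega$. Moreover $\psi$ is convex in $t$ and bounded in $x$ for each $t$, $\psi(x,1)=1$, and $\psi/t^{3/2}$ is nondecreasing in $t$.
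\end{thm}

\section{Preliminaries}\label{s:pre}

\subsection{Growth functions and examples}
Under (S) we have
\begin{equation}\label{ui}
\int_E|\nabla u|\,dx\le\frac1s\int_E\psi(x,|\nabla u|)\,dx+\frac1s\int_E\Psi_s\,dx .
\end{equation}
Hence $GSBV^\psi\subset GSBV^1$, and sequences with bounded bulk energy have equi-integrable gradients. Moreover $\psi(x,t)/t\to\infty$ as $t\to\infty$ for a.e.\ $x$.

A function satisfying (A0), (aInc) and (aDec) is comparable with a Carath\'eodory doubling function lying between $ct^p-C$ and $C(1+t^q)$; see \cite[Section 4.1]{ARS}. Our hypotheses (S), (I), (D) therefore include that whole class. They also hold for:
\begin{itemize}
\item[-] $t^{p(x)}$, with $p$ measurable and $1<\inf p\le\sup p<\infty$;
\item[-] $t^p+\mathsf a(x)t^q$ and $t\log(\mathrm e+t)+\mathsf a(x)t^q$, with $p,q>1$ and $0\le\mathsf a\in L^1$;
\item[-] $\mathsf a(x)t^p$, with $p>1$ and $\mathsf a,\ \mathsf a^{-1/(p-1)}\in L^1$.
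\end{itemize}
Theorem~\ref{t:lsc} applies in addition to unbounded exponents and to exponential or faster growth.

\subsection{Generalized special functions of bounded variation}
We use the following standard facts; see \cite[Chapters 2--4]{AFP} and \cite{DT}.

The set $GSBV^1(A)$ is a vector space. Its elements are approximately differentiable a.e.\ and have a finite approximate limit $\Hd$-a.e.\ outside the jump set. If $\Phi$ is Lipschitz and $u\in GSBV^1(A)$, then $\Phi(u)\in GSBV^1(A)$, $|\nabla\Phi(u)|\le\operatorname{Lip}(\Phi)|\nabla u|$ and $J_{\Phi(u)}\subset J_u$. Bounded elements of $GSBV^1(A)$ belong to $SBV$. For scalar $v$, almost every superlevel set has finite perimeter, and
\begin{equation}\label{coarea}
\int_\R\Hd(B\cap\partial^*\{v>s\}\setminus J_v)\,ds=\int_B|\nabla v|\,dx .
\end{equation}
If $h\in L^1$, then
\begin{equation}\label{dens}
\int_{B_r(x_0)}|h|\,dx=o(r^{d-1})\qquad\text{for $\Hd$-a.e.\ }x_0 .
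\end{equation}

Fubini's theorem gives the following \emph{gluing property}. Let $v,w\in GSBV^1(B_r)$ and $\theta\in(0,1)$. There is $\rho\in((1-\theta)r,r)$ such that $\partial B_\rho$ meets $J_v\cup J_w$ in an $\Hd$-null set, and the function equal to $v$ in $B_\rho$ and to $w$ outside jumps on a part of $\partial B_\rho$ of measure at most
\begin{equation}\label{glue}
|\{v\ne w\}\cap B_r|/(\theta r).
\end{equation}

For $\delta>0$ and $s\in[0,\delta)^m$, let $\mathcal C_s$ be the partition of $\R^m$ into half-open cubes of side $\delta$ with vertices in $s+\delta\mathbb Z^m$. Two points $y,y'$ lie in different cubes for a fraction at most $m|y-y'|/\delta$ of the values of $s$.

\begin{lem}\label{l:q}
Let $v\in GSBV^1(A)$. There are sets $N_s\subset A$ with $\fint\Hd(N_s)\,ds\le m\delta^{-1}\|\nabla v\|_{L^1(A)}$ such that the following holds for a.e.\ $s$. If $\Pi\colon\R^m\to\R^m$ is constant on each cube of $\mathcal C_s$, then $w:=\Pi(v)\in GSBV^1(A)$, $\nabla w=0$, $J_w\subset J_v\cup N_s$, and $w^\pm=\Pi(v^\pm)$ $\Hd$-a.e.\ on $J_v$.
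\end{lem}

\begin{proof}
Let $N_s$ be the union of the sets $\partial^*\{v^i>s_i+k\delta\}\setminus J_v$ over $1\le i\le m$ and $k\in\mathbb Z$. The estimate follows from \eqref{coarea}. For a.e.\ $s$ the preimages of the cubes have finite perimeter, and their reduced boundaries lie in $J_v\cup N_s$. A point belongs to at most two of these boundaries, so the preimages form a Caccioppoli partition. Finally, for a.e.\ $s$ the traces $v^\pm$ are interior to the cubes $\Hd$-a.e.\ on $J_v$.
\end{proof}

\subsection{Envelopes and Young measures}
Let $Q:=(0,1)^d$. By Dacorogna's formula \cite[Chapter 6]{D},
\begin{equation}\label{dac}
\Qf(x,\xi)=\inf_{\varphi\in C^1_c(Q;\R^m)}\int_Qf(x,\xi+\nabla\varphi(y))\,dy ,
\end{equation}
and $\Qf(x,\cdot)$ is quasiconvex and continuous. A countable dense family of test functions suffices in \eqref{dac}, so $\Qf$ is a Carath\'eodory function.

Clearly $\Rg\le g$. Moreover $\Rg$ is upper semicontinuous. Indeed, a competitor in \eqref{Rg} can be rotated, and its value $\zeta$ can be replaced by a nearby one. Its cost varies continuously under these operations and with $x$.

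A bounded equi-integrable sequence $z_k$ in $L^1(A;\R^{m\times d})$ has a subsequence generating a Young measure $(\fp_x)$; see \cite[Chapter 8]{FL}. These are probability measures such that $\varphi(z_k)\rightharpoonup\int\varphi\,d\fp_x$ in $L^1$ for every continuous $\varphi$ of at most linear growth. For every nonnegative Carath\'eodory function $f$,
\begin{equation}\label{ym}
\int_A\int f(x,\zeta)\,d\fp_x(\zeta)\,dx\le\liminf_k\int_Af(x,z_k)\,dx .
\end{equation}

\section{Lipschitz truncation and Jensen's inequality}\label{s:tr}

\begin{lem}\label{l:tr}
Let $w\in BV_{\rm loc}(\R^d;\R^m)$, $\lambda>0$ and $\gamma\in(0,1)$. Suppose that $\mu:=(|\nabla w|-\lambda)_+\Ld+|D^sw|$ has compact support. Then there are a Lipschitz map $v$ and a bounded open set $Z$ such that
\[
|\nabla v|\le(1+\gamma)\lambda\ \text{ a.e.},\qquad v=w\ \text{ a.e.\ outside }Z,\qquad|Z|\le C_d\,\gamma^{-d-1}\lambda^{-1}\mu(\R^d).
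\]
\end{lem}

\begin{proof}
Put $\kappa:=\gamma/3$ and $\eta:=\frac\kappa2(1+1/\kappa)^{-d}$. Let $E$ be the set of those $y$ with $\mu(B_r(y))\le\eta\lambda\omega_dr^d$ for all $r>0$. The set $Z:=\R^d\setminus E$ is open and bounded. The bound on $|Z|$ is the weak type estimate for the maximal function of $\mu$.

Fix $\varrho\in C_c^\infty(B_1)$ with $0\le\varrho\le2/\omega_d$ and $\int\varrho=1$, and set $U(x,r):=\int w(x+rz)\varrho(z)\,dz$. Since $|Dw|\le\lambda\Ld+\mu$,
\[
\max\{|\nabla_xU|,|\partial_rU|\}\le\lambda+\frac{2\mu(B_r(x))}{\omega_dr^d}.
\]
Suppose that $r\ge\kappa\dist(x,E)$. Then $B_r(x)\subset B_{(1+1/\kappa)r}(y)$ for some $y\in E$, and the right-hand side is at most $(1+\kappa)\lambda$. Hence $v_\e(x):=U(x,\e+\kappa\dist(x,E))$ is locally Lipschitz, with
\[
|\nabla v_\e|\le(1+\kappa)^2\lambda\le(1+\gamma)\lambda .
\]
As $\e\to0$, $v_\e\to w$ at every Lebesgue point of $w$ in $E$. So a subsequence converges locally uniformly to a map $v$ with the required properties.
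\end{proof}

\begin{prop}\label{p:J}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(t)/t\to\infty$. Let $f$ be continuous with $a\psi(|\cdot|)\le f\le b(1+\psi(|\cdot|))$. Let $w_j\in GSBV^1(Q)$ converge in measure to $\ell(y):=\xi y$, with $\sup_j\Hd(J_{w_j})<\infty$. Suppose that $\fp$ is a probability measure with finite first moment such that
\begin{equation}\label{dist}
\int_Q\varphi(\nabla w_j)\,dy\to\int\varphi\,d\fp\qquad\text{for all $\varphi\in C_0(\R^{m\times d})$ and for }\varphi=|\cdot| .
\end{equation}
Then $\Qf(\xi)\le\int f\,d\fp$.
\end{prop}

\begin{proof}
We may assume that $\int\psi(|\zeta|)\,d\fp<\infty$. Observe that \eqref{dist} extends to $\varphi=(|\cdot|-\lambda)_+$. In particular $\nabla w_j$ is equi-integrable.

\emph{Step 1: boundary values.} Choose $\delta_j\to0$ with $|\{|w_j-\ell|\geq\delta_j\}|\to0$, and let $P_j$ be the projection of $\R^m$ onto the closed ball of radius $\delta_j$. Choose $\phi_j\in C_c^\infty(Q;[0,1])$ with $\delta_j|\nabla\phi_j|\le1$ and $|Q\cap\{\phi_j\ne1\}|\to0$. Define $\hat w_j:=\ell+\phi_jP_j(w_j-\ell)$ on $\R^d$. Then
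\[
|D^s\hat w_j|(\R^d)\le2\delta_j\Hd(J_{w_j})\to0,\qquad|\nabla\hat w_j|\le|\nabla w_j|+2|\xi|+1\ \text{ in }Q,
\]
and $\nabla\hat w_j=\nabla w_j$ outside a subset of $Q$ of vanishing measure. By equi-integrability, $\hat w_j$ still satisfies \eqref{dist}.

\emph{Step 2: truncation.} Fix $\gamma\in(0,1)$ and $\lambda>|\xi|$, and put $t:=1/(1+\gamma)$. Lemma~\ref{l:tr}, applied to $\hat w_j$, gives $v_j$ and $Z_j$ with $|t\nabla v_j|\le\lambda$ and
\[
\limsup_j|Z_j|\le\frac{C_\gamma}\lambda\int_{\{|\zeta|>\lambda\}}|\zeta|\,d\fp .
\]
The map $v_j-\ell$ is Lipschitz and vanishes outside the bounded open set $Q\cup Z_j$. Since $\Qf$ is quasiconvex and $0\le\Qf\le f$,
\[
\Qf(t\xi)\le\int_{Q\cup Z_j}\Qf(t\nabla v_j)\,dy\le\int_{Q\setminus Z_j}f(t\nabla\hat w_j)\,dy+b(1+\psi(\lambda))|Z_j| .
\]
On $Q\setminus Z_j$ we have $|\nabla\hat w_j|\le2\lambda$ a.e. We can thus apply \eqref{dist} to a compactly supported cut-off of $f(t\,\cdot)$, and obtain
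\begin{equation}\label{J1}
\Qf(t\xi)\le\int f(t\zeta)\,d\fp+bC_\gamma\frac{1+\psi(\lambda)}\lambda\int_{\{|\zeta|>\lambda\}}|\zeta|\,d\fp .
\end{equation}

\emph{Step 3: conclusion.} For every large $R$ there is $\lambda\ge R$ with $\psi(\lambda)/\lambda\le2\inf_{s\ge R}\psi(s)/s$. For such $\lambda$ the last term in \eqref{J1} is at most $4bC_\gamma\int_{\{|\zeta|>R\}}\psi(|\zeta|)\,d\fp$, which tends to $0$ as $R\to\infty$. Hence $\Qf(t\xi)\le\int f(t\zeta)\,d\fp$. Since $f(t\zeta)\le b(1+\psi(|\zeta|))$, we conclude by dominated convergence as $t\to1$.
\end{proof}

\section{Integral Representation}\label{s:rep}

In this section $\psi$ satisfies (S), (I), (D) and $\F$ satisfies (H1)--(H4). The first lemma is the basic step of the global method \cite{BFM,BFLM}. We include the proof because our growth conditions are different.

\begin{lem}\label{l:gm}
Let $u\in GSBV^\psi(\Omega)$ and $\mu:=\Ld+\Hd|_{J_u}$. Then, for $\mu$-a.e.\ $x_0$,
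\[
\frac{d\F(u,\cdot)}{d\mu}(x_0)=\lim_{\e\to0}\frac{\mm(u,B_\e(x_0))}{\mu(B_\e(x_0))}.
\]
\end{lem}

\begin{proof}
Fix $\eta>0$. Let $E$ be the set of centres of arbitrarily small balls $B$ for which some $v$, equal to $u$ near $\partial B$, satisfies
\[
\F(v,B)<\F(u,B)-\eta\mu(B).
\]
Since $\mm\le\F$, it is enough to prove that the outer measure $\mu^*(E)$ vanishes. The inequality survives a slight decrease of the radius, so we may require $\mu(\partial B)=0$.

Given $\delta>0$, the Vitali--Besicovitch theorem provides finitely many such balls $B_i$, with disjoint closures and radii less than $\delta$, such that $\sum_i\mu(B_i)\ge\mu^*(E)/2$. Replace $u$ in each $B_i$ by the corresponding $v$. The resulting function $u_\delta$ satisfies
\[
\F(u_\delta,\Omega)\le\F(u,\Omega)-\eta\mu^*(E)/2 .
\]
By (H4) and \eqref{ui}, the functions $z_\delta:=\min\{|u_\delta-u|,1\}$ are bounded in $BV(\Omega)$. They vanish outside the balls and near each $\partial B_i$, so $\|z_\delta\|_{L^1}\le2\delta|Dz_\delta|(\Omega)\to0$. Thus $u_\delta\to u$ in measure, and (H2) gives $\mu^*(E)=0$.
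\end{proof}

\subsection{Lebesgue points}
The next lemma takes the place of the continuity of $\psi$ in $x$.

\begin{lem}\label{l:loc}
Let $u,v\in GSBV^\psi(\Omega)$. The densities of $\F(u,\cdot)$ and $\F(v,\cdot)$ with respect to $\Ld$ agree a.e.\ on $\{u=v\}$.
\end{lem}

\begin{proof}
Put $w:=u-v$. By the theorems of Lebesgue and Egorov, and by symmetry, it suffices to show that $\F(u,K)\le\F(v,K)$ for every compact set $K\subset\{w=0\}$ such that
\[
\sup_{x\in K}|\{w\ne0\}\cap B_r(x)|=o(r^d)\qquad\text{as }r\to0.
\]
Let $\delta>0$ be such that $E:=\{|w|>\delta\}$ has finite perimeter, and set $K_\tau:=\{\dist(\cdot,K)<\tau\}$. Cover $K_\tau$ by balls $B$ of radius $2\tau$, centred in $K$ and with bounded overlap. For small $\tau$ the relative isoperimetric inequality gives
\[
|E\cap B|\le C|E\cap B|^{1/d}P(E,B)\le o(\tau)P(E,B).
\]
Summing over the balls, $|E\cap K_\tau|=o(\tau)$.

Let $E^0$ be the set of points where $E$ has density $0$. By the coarea formula for $\dist(\cdot,K)$, there is $\tau<\delta$ such that $K_\tau\Subset\Omega$ has finite perimeter and $\Hd(\partial^*K_\tau\setminus E^0)\le\delta$. Define
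\[
u_\delta:=v+\chi_{\Omega\setminus K_\tau}\,(1-\delta/|w|)_+\,w .
\]
Then $u_\delta=v$ near $K$, $|\nabla u_\delta|\le|\nabla u|+2|\nabla v|$, and $J_{u_\delta}\subset J_u\cup J_v\cup(\partial^*K_\tau\setminus E^0)$. Moreover $u_\delta\to u$ in measure as $\delta\to0$. For every open set $A\supset K$, properties (H1)--(H4) therefore yield
\[
\F(u,K)\le\F(u,A)\le\F(v,K)+b\int_{A\setminus K}\big(1+\psi(x,|\nabla u|+2|\nabla v|)\big)dx+b\,\Hd\big((J_u\cup J_v)\cap A\setminus K\big).
\]
The integrand is summable by (D), so we conclude by letting $A$ decrease to $K$.
\end{proof}

\begin{proof}[Proof of \eqref{repb}]
By (H4), $\F(u,\cdot\setminus J_u)$ is absolutely continuous, and we have to identify its density. Since $u$ is approximately differentiable a.e., it coincides with a map $v\in C^1(\R^d;\R^m)$ outside a set of arbitrarily small measure \cite[Theorem 3.1.16]{F}. By (I), $v\in GSBV^\psi(\Omega)$, and $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$. In view of Lemma~\ref{l:loc}, it is enough to treat $v$.

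Let $x_0$ be a Lebesgue point of $\psi(\cdot,n)$ for all integers $n$, at which Lemma~\ref{l:gm} holds for $v$. Put $\ell:=\ell_{x_0,v(x_0),\nabla v(x_0)}$, and fix $\theta\in(0,1)$ and an integer $n\ge|\nabla v(x_0)|+1$. Interpolate between $\ell$ and $v$ by a cut-off function in the annulus $B_\e(x_0)\setminus B_{(1-\theta)\e}(x_0)$. For small $\e$ the gradient of the interpolation is bounded by $n$. Hence, omitting the centres,
\[
\mm(v,B_\e)\le\mm(\ell,B_{(1-\theta)\e})+b\int_{B_\e\setminus B_{(1-\theta)\e}}(1+\psi(x,n))\,dx ,
\]
and the same holds with $v$ and $\ell$ exchanged. The integral is at most $(C\theta+o(1))\e^d$, with $C$ independent of $\theta$. Dividing by $\omega_d\e^d$ and letting $\e\to0$, then $\theta\to0$, we find that the density at $x_0$ is $f_\F(x_0,v(x_0),\nabla v(x_0))$.
\end{proof}

\subsection{Surface points}

\begin{proof}[Proof of \eqref{reps}]
We only consider points $x_0$ at which \eqref{dens} holds for $\psi(\cdot,0)$ and for all $\Psi_n$, $n\in\mathbb N$. All balls are centred at $x_0$.

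\emph{Step 1: functions with two values.} Let $v=\fa\chi_E+\fb\chi_{\Omega\setminus E}$, with $E$ of finite perimeter and $\fa\neq\fb$. Let $x_0\in\partial^*E$ have inner normal $\nu$, and put $v_0:=u_{x_0,\fa,\fb,\nu}$. Then $|\{v\ne v_0\}\cap B_\e|=o(\e^d)$. Extend a competitor for $\mm(v_0,B_{(1-\theta)\e})$ by $v_0$, and glue it to $v$ as in \eqref{glue}. By (H4),
\[
\mm(v,B_\e)\le\mm(v_0,B_{(1-\theta)\e})+(C\theta+o(1))\e^{d-1},
\]
and the same holds with $v$ and $v_0$ exchanged. By Lemma~\ref{l:gm}, \eqref{reps} holds for $v$.

\emph{Step 2: $g_\F(x_0,\cdot,\cdot,\nu)$ is continuous on $\{\fa\neq\fb\}$.} Suppose that $|\fa-\fa'|\le\delta$, $|\fb-\fb'|\le\delta$ and $\sqrt m\,\delta<|\fa-\fb|$. Let $v_\e$ be optimal for $\mm(u_{x_0,\fa,\fb,\nu},B_\e)$ up to an error $\e^d$. By (H4),
\[
\int_{B_\e}\psi(x,|\nabla v_\e|)\,dx+\Hd(J_{v_\e}\cap B_\e)\le C\e^{d-1}
\]
for small $\e$. Then \eqref{ui} gives $\|\nabla v_\e\|_{L^1(B_\e)}=o(\e^{d-1})$.

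Apply Lemma~\ref{l:q} in $B_\e$, choosing $s$ with $\Hd(N_s)=o(\e^{d-1})$. Let $\Pi$ send the cubes containing $\fa$ and $\fb$ to $\fa'$ and $\fb'$, and every other cube to its centre. Then $|\Pi(y)-y|\le C\delta$, and $\Pi(v_\e)$ is a competitor for the datum $u_{x_0,\fa',\fb',\nu}$. We use (H6) on the common jump set and (H4) elsewhere, and get
\[
\F(\Pi(v_\e),B_\e)\le\F(v_\e,B_\e)+C\omega(C\delta)\e^{d-1}+o(\e^{d-1}).
\]
Thus $g_\F(x_0,\fa',\fb',\nu)\le g_\F(x_0,\fa,\fb,\nu)+C\omega(C\delta)$. Exchanging the two pairs proves the claim.

\emph{Step 3: conclusion.} Cover $J_u$ by the reduced boundaries of countably many sets $E_i$ of finite perimeter, and orient $J_u\cap\partial^*E_i$ by the inner normal of $E_i$. Let $\Theta$ be the density of $\F(u,\cdot)$ with respect to $\Hd|_{J_u}$. By Step 1 and (H6), for $\Hd$-a.e.\ $x\in J_u\cap\partial^*E_i$ and all rational $\fa\ne\fb$,
\[
|\Theta(x)-g_\F(x,\fa,\fb,\nu_u(x))|\le\omega(|u^+(x)-\fa|+|u^-(x)-\fb|).
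\]
Let $(\fa,\fb)\to(u^+(x),u^-(x))$ and use Step 2.
\end{proof}

\section{Lower Semicontinuity}\label{s:lsc}

\begin{proof}[Proof of Theorem~\ref{t:lsc}]
We may assume that the lower limit is a finite limit. By \eqref{ui} the gradients are equi-integrable. Up to a subsequence they generate a Young measure $(\fp_x)$, and $\Hd|_{J_{u_k}}$ converges weakly$^*$ to a finite measure $\sigma$. By \eqref{ym} it suffices to prove that
\begin{equation}\label{pt}
\Qf(x_0,\nabla u(x_0))\le\int f(x_0,\zeta)\,d\fp_{x_0}(\zeta)\qquad\text{for a.e.\ }x_0\in A .
\end{equation}
Almost every $x_0$ has the following properties:
\begin{itemize}
\item[-] $u$ is approximately differentiable at $x_0$, and $\sigma(\overline{B_r(x_0)})=O(r^d)$;
\item[-] $x_0$ is a Lebesgue point of $x\mapsto\int\varphi\,d\fp_x$, for $\varphi=|\cdot|$ and for $\varphi$ in a countable dense subset of $C_0(\R^{m\times d})$;
\item[-] $f(x_0,\cdot)$ and $\psi(x_0,\cdot)$ satisfy the hypotheses of Proposition~\ref{p:J}.
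\end{itemize}
Fix such a point and a sequence $r_j\to0$. If $k_j\to\infty$ fast enough, the functions
\[
w_j(y):=\frac{u_{k_j}(x_0+r_jy)-u(x_0)}{r_j},\qquad y\in Q,
\]
converge in measure to $\nabla u(x_0)y$, satisfy $\Hd(J_{w_j})=O(r_j)$, and fulfil \eqref{dist} with $\fp=\fp_{x_0}$. Proposition~\ref{p:J} gives \eqref{pt}.
\end{proof}

\begin{prop}\label{p:s}
Assume \textup{(g)}. Let $u_k,u\in GSBV^1(A)$ be such that $u_k\to u$ in measure and $\nabla u_k$ is bounded in $L^1$ and equi-integrable. Then
\[
\int_{J_u}\Rg(x,[u],\nu_u)\,d\Hd\le\liminf_k\int_{J_{u_k}}g(x,[u_k],\nu_{u_k})\,d\Hd .
\]
\end{prop}

\begin{proof}
\emph{Step 1: blow-up.} We may assume that the lower limit is a finite limit. We may also assume that the measures $g(x,[u_k],\nu_{u_k})\Hd|_{J_{u_k}}$ converge weakly$^*$ to some $\sigma$, and that $|\nabla u_k|\rightharpoonup h$ in $L^1$. For $\Hd$-a.e.\ $x_0\in J_u$, property \eqref{dens} holds for $h$, and the density of $\sigma$ with respect to $\Hd|_{J_u}$ is the finite limit
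\[
\Theta:=\lim_{r\to0}\frac{\sigma(\overline{B_r(x_0)})}{\omega_{d-1}r^{d-1}} .
\]
Write $(\fa,\fb,\nu_0)$ for $(u^+,u^-,\nu_u)(x_0)$ and put $v_0:=u_{0,\fa,\fb,\nu_0}$. We must show that $\Rg(x_0,\fa-\fb,\nu_0)\le\Theta$. A diagonal argument gives $r_j\to0$ and functions $v_j(y)=u_{k_j}(x_0+r_jy)$ on $B_1$ such that $v_j\to v_0$ in measure, $\|\nabla v_j\|_{L^1}\to0$, and
\begin{equation}\label{bu}
\limsup_j\int_{J_{v_j}}g(x_0+r_jy,[v_j],\nu_{v_j})\,d\Hd\le\omega_{d-1}\Theta .
\end{equation}
In particular $\Hd(J_{v_j})$ is bounded.

\emph{Step 2: choice of the parameters.} Fix $\eta\in(0,1)$. Passing to a subsequence, the images of $\Hd|_{J_{v_j}}$ under $|[v_j]|$, $|v_j^+|$ and $|v_j^-|$ converge weakly$^*$ on $[0,\infty]$. The limits give small mass to $(0,\rho]$ and to $[M,\infty)$ when $\rho$ is small and $M$ is large. So we can fix $\rho\in(0,1)$ and $M>|\fa|+|\fb|+1$ with the following property. For all $\rho'\in(0,\rho)$ and $M'>M$, the set
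\[
X_j:=\{y\in J_{v_j}:\ |[v_j]|\in[\rho',\rho]\ \text{ or }\ |v_j^+|\in[M,M']\ \text{ or }\ |v_j^-|\in[M,M']\}
\]
satisfies $\limsup_j\Hd(X_j)\le\eta$.

Choose $\delta>0$ such that $4\sqrt m\,\delta\le\min\{\rho,|\fa-\fb|\}$ and
\begin{equation}\label{uc}
|g(x,\zeta,\nu)-g(x_0,\zeta',\nu)|\le\eta\quad\text{if }\ |x-x_0|\le\delta,\ \ \rho\le|\zeta|\le2M,\ \ |\zeta-\zeta'|\le2\sqrt m\,\delta .
\end{equation}
Fix $\zeta_*\in\R^m$ with $|\zeta_*|=c(M+1)$, and take $\rho':=\eta\delta$ and $M':=M+1+c|\zeta_*|$.

\emph{Step 3: reduction to finitely many values.} Let $N_{j,s}$ be the sets of Lemma~\ref{l:q} for $v_j$. Let $Y_{j,s}$ be the set of points of $J_{v_j}$ where $|[v_j]|<\rho'$ and $v_j^+$, $v_j^-$ lie in different cubes of $\mathcal C_s$. The mean value of $\Hd(N_{j,s})+\Hd(Y_{j,s})$ over $s$ is at most $C\eta+o(1)$. By Fatou's lemma we find $s$ and a subsequence such that this sum is at most $C\eta$, Lemma~\ref{l:q} applies to every $v_j$, and $\fa,\fb$ are interior to their cubes.

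Let $\Pi$ send these two cubes to $\fa$ and $\fb$, the other cubes meeting $\{|y|\le M\}$ to their centres, and all remaining cubes to $0$. Then $w_j:=\Pi(v_j)$ takes finitely many values and $|\{w_j\ne v_0\}|\to0$. We claim that, for large $j$,
\begin{equation}\label{cmp}
g(x_0,[w_j],\nu_{v_j})\le g(x_0+r_jy,[v_j],\nu_{v_j})+\eta\qquad\text{on }J_{w_j}\setminus(N_{j,s}\cup X_j\cup Y_{j,s}).
\end{equation}
On this set $|[v_j]|>\rho$, and each of $|v_j^\pm|$ is either less than $M$ or greater than $M'$. They cannot both exceed $M'$, because $w_j$ jumps. If both are less than $M$, then \eqref{cmp} follows from \eqref{uc}. In the remaining case $c|[w_j]|\le|\zeta_*|$ and $c|\zeta_*|\le|[v_j]|$. Then (g) gives, for large $j$ and uniformly in $\nu$,
\[
g(x_0,[w_j],\nu)\le g(x_0,\zeta_*,\nu)\le g(x_0+r_jy,\zeta_*,\nu)+\eta\le g(x_0+r_jy,[v_j],\nu)+\eta .
\]

Finally, glue $w_j$ to $v_0$ as in \eqref{glue}, with $r=1$ and $\theta=\eta$. This adds a jump set of measure at most $C\eta+o(1)$. After subtracting $\fb$ we obtain a competitor in \eqref{Rg}. By \eqref{bu} and \eqref{cmp}, $\Rg(x_0,\fa-\fb,\nu_0)\le\Theta+C\eta$, with $C$ independent of $\eta$.
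\end{proof}

\section{Relaxation}\label{s:rel}

Here we assume (S), (I), (f) and (g). The first inequality in \eqref{two} follows from Theorem~\ref{t:lsc}, Proposition~\ref{p:s} and \eqref{ui}. For the upper bounds we use that $\overline\G(\cdot,A)$ is lower semicontinuous for the convergence in measure.

\begin{proof}[Proof of the second inequality in \eqref{two}]
Fix $t\in(0,1)$ and put $\tilde f(x,\zeta):=f(x,t\nabla u(x)+\zeta)$. Since $t|\nabla u|+R\le\max\{|\nabla u|,R/(1-t)\}$, we have for every $R>0$
\begin{equation}\label{dom}
\sup_{|\zeta|\le R}\tilde f(x,\zeta)\le b\Big(1+\psi(x,|\nabla u|)+\psi\Big(x,\frac R{1-t}\Big)\Big)\in L^1(A).
\end{equation}
Let $(\varphi_i)_{i\ge0}$ be dense in $C^1_c(Q;\R^m)$, with $\varphi_0=0$, and extend these functions periodically. The functions $F_i(x):=\int_Q\tilde f(x,\nabla\varphi_i(y))\,dy$ are summable. By \eqref{dac}, $\min_{i\le N}F_i$ decreases to $\Qf(x,t\nabla u(x))$ as $N\to\infty$. Given $\e>0$, we can therefore find $N$ and disjoint finite unions of dyadic cubes $A_1,\dots,A_N\Subset A$ such that, with $A_0:=A\setminus\bigcup_{i\geq1}A_i$,
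\[
\sum_{i=0}^N\int_{A_i}F_i\,dx\le\int_A\Qf(x,t\nabla u)\,dx+\e .
\]
Define $u_k(x):=tu(x)+2^{-k}\varphi_i(2^kx)$ for $x\in A_i$. For large $k$ the perturbation is of class $C^1$, so $J_{u_k}=J_u$ and $[u_k]=t[u]$. By \eqref{dom} and the Riemann--Lebesgue lemma,
\[
\int_{A_i}f(x,\nabla u_k)\,dx\to\int_{A_i}F_i\,dx .
\]
As $u_k\to tu$ in measure and $\e$ is arbitrary,
\[
\overline\G(tu,A)\le\int_A\Qf(x,t\nabla u)\,dx+\int_{J_u}g(x,t[u],\nu_u)\,d\Hd .
\]
We conclude by dominated convergence as $t\to1$.
\end{proof}

To relax the surface term, we first make the function constant on both sides of most of its jump set.

\begin{lem}\label{l:flat}
Let $u\in GSBV^\psi(A)$ satisfy \eqref{heart}, and let $\e>0$. There are $v\in GSBV^\psi(A)$ and a Borel set $S\subset J_v\subset J_u$ such that
\[
\|v-u\|_{L^\infty}\le\e,\qquad\Hd(J_u\setminus S)\le\e,\qquad\int_A\Qf(x,\nabla v)\,dx\le\int_A\Qf(x,\nabla u)\,dx+\e .
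\]
Moreover, the set $\{v\ne u_{x_0,v^+(x_0),v^-(x_0),\nu_v(x_0)}\}$ has density $0$ at every $x_0\in S$.
\end{lem}

\begin{proof}
Choose a compact set $K\subset J_u$ with $\Hd(J_u\setminus K)\le\e/2$ and $\inf_K|[u]|>0$. Choose $\theta\in(0,1)$ with $2m\theta\,\Hd(K)\le\e/2$. By \eqref{heart} and (I) there is an open set $U$, with $K\subset U\Subset A$, such that
\[
b\int_U\big(1+\psi(x,\theta^{-1}|\nabla u|+1)\big)\,dx\le\e .
\]
Let $\phi\in C_c^\infty(U;[0,1])$ equal $1$ near $K$.

For $\delta>0$ and $s\in[0,\delta)$, let $T\colon\R\to\R$ be the continuous function which fixes the points $s+k\delta$, $k\in\mathbb Z$, has slope $1/\theta$ on $[s+k\delta,s+(k+\theta)\delta]$, and is constant on the complementary open intervals. We let $T$ act componentwise on $\R^m$. Let $S$ be the set of points of $K$ at which all $2m$ components of $u^\pm$ lie in those open intervals. Averaging over $s$, we can arrange that $\Hd(K\setminus S)\le2m\theta\,\Hd(K)$.

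Set $v:=u+\phi\,(T(u)-u)$. Then $v=u$ outside $U$, and
\[
|v-u|\le\sqrt m\,\delta,\qquad|\nabla v|\le\theta^{-1}|\nabla u|+\sqrt m\,\delta\,|\nabla\phi| .
\]
For small $\delta$ this gives the three estimates, and also $K\subset J_v$. The last assertion holds because $v=T(u)$ near $x_0\in S$, and $T$ is constant near $u^+(x_0)$ and near $u^-(x_0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:rel}]
Assume \eqref{heart}, and let $v$ and $S$ be given by Lemma~\ref{l:flat}. Put $\Theta(x):=\Rg(x,[v](x),\nu_v(x))$ on $J_v$. Consider a point $x_0\in S$ at which $J_v$ has $(d-1)$-dimensional density $1$, and which is a Lebesgue point of $\Theta$ with respect to $\Hd|_{J_v}$. Let $w$ be a competitor for $\Theta(x_0)$ in \eqref{Rg}, optimal up to $\e$.

Replace $v$ in $B_\rho(x_0)$ by $v^-(x_0)+w((\cdot-x_0)/\rho)$. By Lemma~\ref{l:flat} and \eqref{glue}, there are arbitrarily small radii $\rho$ for which $\Hd(J_v\cap\partial B_\rho(x_0))=0$ and the jump created on $\partial B_\rho(x_0)$ has measure $o(\rho^{d-1})$. Recall that $w$ takes finitely many values and $g$ is continuous. For small radii of this kind, the new surface energy in $\overline{B_\rho(x_0)}$ is thus at most
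\[
\int_{J_v\cap B_\rho(x_0)}(\Theta+2\e)\,d\Hd .
\]

Let $V\subset A$ be an open set containing $S$, with $|V|+b\int_V(1+\psi(x,0))\,dx\le\e$. By the Vitali--Besicovitch theorem, finitely many disjoint closed balls of this kind, contained in $V$, cover $S$ up to a set of $\Hd$-measure at most $\e$. Let $\tilde v\in GSBV^\psi(A)$ be obtained by making the replacement in all of them. Its gradient vanishes in the balls. The second inequality in \eqref{two}, applied to $\tilde v$, yields
\[
\overline\G(\tilde v,A)\le\int_A\Qf(x,\nabla u)\,dx+\int_{J_v}\Rg(x,[v],\nu_v)\,d\Hd+C\e ,
\]
with $C$ independent of $\e$. As $\e\to0$, $\tilde v\to u$ in measure and $[v]\to[u]$ uniformly on $J_u$. Since $\Rg$ is bounded and upper semicontinuous, Fatou's lemma gives \eqref{formula}. Finally, (D) implies \eqref{heart} for every $u\in GSBV^\psi(A)$.
\end{proof}

\section{Counterexamples}\label{s:cx}

In this section $m=1$, $x=(x',x_d)$ and $\Gamma:=\Omega\cap\{x_d=0\}$. We identify $x'$ with $(x',0)$.

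\subsection{Failure of the cell formula}
We construct a functional which rewards one particular oscillating jump. The medium lets this jump be produced from far away, but not from constant data on small spheres.

\begin{proof}[Proof of Theorem~\ref{t:cx1}]
\emph{Step 1: the weight.} Fix $\beta$ with
\begin{equation}\label{beta}
1-\frac1p<\beta<1-\frac{1+\alpha}q ,
\end{equation}
and fix $N\ge\max\{q+1,p'\}$. Let $\e_1:=1/100$, $\e_{k+1}:=\e_k^N$ and $h_k:=\e_k^\beta$. Let $s$ be the continuous $4$-periodic function which is $0$ on $[0,1]$, is $1$ on $[2,3]$, and is affine in between. Let $\chi$ be continuous, equal to $1$ on $[0,10]$ and to $0$ on $[11,\infty)$, and affine in between. For $x_d>0$ put
\[
z_k(x):=h_k\,s(x_1/\e_k)\,\chi(x_d/\e_k),\qquad z:=1+\sum_{k\geq1}z_k ,
\]
and let $z:=0$ for $x_d<0$. We have $\|\nabla z_k\|_{L^p}\le C\e_k^{\beta-1+1/p}$, which is summable by \eqref{beta}. Hence $z\in SBV(\Omega)$, $\nabla z\in L^p$ and $J_z=\Gamma$. The jump of $z$ is $\phi(x'):=1+\sum_kh_ks(x_1/\e_k)$.

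Let $\Sigma_k$ be the closure of $\{\nabla z_k\ne0\}\cap\{x_d\ge20\e_{k+1}\}$, and define
\[
\mathsf a(x):=\dist\Big(x,\ \Gamma\cup\bigcup_k\Sigma_k\Big)^\alpha .
\]
In the layer $\{20\e_{k+1}\le x_d<20\e_k\}$, only $z_1,\dots,z_{k-1}$ contribute to $\nabla z$ at points where $\mathsf a>0$. For $k\geq2$, the integral of $\mathsf a|\nabla z|^q$ over this layer is thus at most $C\e_k\e_{k-1}^{-q}\le C\e_{k-1}$. So $z\in GSBV^\psi(\Omega)$.

\emph{Step 2: the functional.} Define
\[
\F(u,B):=\int_B\psi(x,|\nabla u|)\,dx+\Hd(J_u\cap B)+\tfrac12\Hd(J_{u-z}\cap B)-\tfrac12\Hd(\Gamma\cap B).
\]
The surface part is concentrated on $J_u$. Its density is $3/2$ outside $\Gamma$. On $\Gamma$, oriented by $e_d$, it is $1/2$ where $[u]=\phi$ and $1$ otherwise. Hence (H1), (H3), (H4) and (H5) hold. Property (H2) follows from the convexity of $\psi$ and from Ambrosio's theorem \cite[Theorem 4.36]{AFP}, applied to $u_k$ and to $u_k-z$. Since $\F(z,\Gamma)=\frac12\Hd(\Gamma)$, it suffices to find $c_d>0$ such that
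\begin{equation}\label{gap}
g_\F(x_0,\phi(x_0),0,e_d)\ge\tfrac12+c_d\qquad\text{for every }x_0\in\Gamma .
\end{equation}

\emph{Step 3: proof of \eqref{gap}.} Let $k$ be large and $B:=B_{5\e_k}(x_0)$. The interval of radius $4\e_k$ around $x_{0,1}$ contains an interval of length $\e_k$ on which $s(\cdot/\e_k)$ is constant and differs from $s(x_{0,1}/\e_k)$ by at least $1/2$. Let $I$ be the middle third of the latter, and set $D:=\{x'\in\Gamma\cap B:x_1\in I\}$. Then $\Hd(D)\ge c\,\e_k^{d-1}$ with $c=c(d)>0$. For $x'\in D$,
\begin{equation}\label{osc}
|\phi(x')-\phi(x_0)|\ge\frac{h_k}2-\sum_{j>k}h_j-4\e_k\sum_{j<k}\frac{h_j}{\e_j}\ge\frac{h_k}4 .
\end{equation}
Let $x'\in D$ and $22\e_{k+1}\le|t|\le5\e_k$. The distance of $(x',t)$ from $\Sigma_j$ is at least $15\e_k$ for $j<k$, at least $\e_k/3$ for $j=k$, and at least $|t|/2$ for $j>k$. Consequently
\begin{equation}\label{hard}
\mathsf a(x',t)\ge(|t|/15)^\alpha .
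\end{equation}

Let $v$ be a competitor in $B$ for the datum $u_{x_0,\phi(x_0),0,e_d}$. By slicing, $\F(v,B)\ge\int_{\Gamma\cap B}e(x')\,dx'$. Here $e(x')$ is the integral of $\psi(x,|\partial_dv|)$ along the vertical chord through $x'$, plus the cost of the jumps on that chord. Along the chord, $v$ passes from $0$ to $\phi(x_0)\ge1$.

Suppose that $e(x')<1$. Then $\int|\partial_dv|\,dt\le(10\e_k)^{1/p'}<1$, so there is a jump. It must be the only one, lie on $\Gamma$, and have amplitude $\phi(x')$. In particular $e\ge1/2$ a.e. If moreover $x'\in D$, then \eqref{osc}, \eqref{hard} and H\"older's inequality give
\[
\frac{h_k}4\le\int|\partial_dv|\,dt\le(44\e_{k+1})^{1/p'}+C\Big(\int_0^{5\e_k}t^{-\frac\alpha{q-1}}dt\Big)^{1/q'}\le C\e_k+C\e_k^{1-\frac{1+\alpha}q}.
\]
For large $k$ this contradicts \eqref{beta}. So $e\ge1$ a.e.\ on $D$, and
\[
\F(v,B)\ge\tfrac12\Hd(\Gamma\cap B)+\tfrac12\Hd(D).
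\]
This proves \eqref{gap}.
\end{proof}

\subsection{Failure of the relaxation formula without doubling}
In the next example a zigzag crack is cheaper than a flat one, but the crack cannot leave $\Gamma$. On each side of $\Gamma$, a series-parallel network (a diamond graph) forces oscillations of a prescribed size at every scale. The sizes on the two sides are incompatible.

\begin{proof}[Proof of Theorem~\ref{t:cx2}]
Let $\Omega:=(0,1)^2\times(-1,1)$, $\e_k:=16^{-k}$ and $L_k:=\Omega\cap\{\e_{k+1}<|x_3|\le\e_k\}$. Let $\mathcal D_k$ be the family of $16$-adic squares of side $\e_k$ in $(0,1)^2$. Each of them has $256$ children. Choose $n_k^\pm\in\{4,8\}$ so that the numbers defined by $h_0^\pm:=1$ and $h_{k+1}^\pm:=h_k^\pm/n_k^\pm$ satisfy
\begin{equation}\label{mis}
\liminf_kh_k^+/h_k^-=\liminf_kh_k^-/h_k^+=0 .
\end{equation}
Note that $8^{-k}\le h_k^\pm\le4^{-k}$. We describe the side $x_3>0$ and omit the superscript $+$. On the side $x_3<0$ everything is reflected, $n_k^-$ is used, and the signs of the functions are changed. Constants $C$ depend only on the construction in Steps 1 and 2, and not on the parameter $\eta$ below.

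\emph{Step 1: the network.} For $Q\in\mathcal D_k$ with centre $c_Q$, let
\[
P_0(Q):=(c_Q-\e_ke_1/4,\ \e_k),\qquad P_1(Q):=(c_Q+\e_ke_1/4,\ \e_k).
\]
We call the segment between these points the \emph{bar} of $Q$. Divide the children of $Q$ into ordered \emph{chains} $(Q^1,\dots,Q^n)$ of length $n=n_k$. For each chain, join by a \emph{wire}
\[
P_0(Q)\text{ to }P_0(Q^1),\qquad P_1(Q^i)\text{ to }P_0(Q^{i+1})\ \ (1\le i<n),\qquad P_1(Q^n)\text{ to }P_1(Q).
\]
The wires are polygonal arcs. Apart from their endpoints, they are pairwise disjoint and lie in the open box $Q\times(\e_{k+1},\e_k)$. Such arcs exist in dimension three, by general position. We fix one pattern for each of the two values of $n$ and rescale it. Let $\mathcal N(Q)$ be the union of the bar of $Q$, its wires, and the bars of its children.

Define potentials by $U_0((0,1)^2):=2$ and
\[
U_0(Q^i):=U_0(Q)+(i-1)h_{k+1},\qquad U_1(Q):=U_0(Q)+h_k\qquad(Q\in\mathcal D_k).
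\]
We assign the potential $U_i(Q)$ to $P_i(Q)$. The two ends of each wire then have the same potential.

Let $W_\delta$ be the union of the balls $\overline{B_{\delta x_3}(x)}$, with $x$ in the network. Only finitely many configurations occur up to scaling. Hence, for a small fixed $\delta$, we can define $U$ on $W_{4\delta}$ as follows. Around each wire, $U$ equals the potential of its ends. Around the bar of $Q$, $U$ is a nondecreasing function of $x_1$ which passes affinely from $U_0(Q)$ to $U_1(Q)$ along the middle third.

\emph{Step 2: the function $u$ and the energy.} Let $Q_k(x')\in\mathcal D_k$ be the square containing $x'$. Put $\phi(x'):=\lim_kU_0(Q_k(x'))$, and $\phi:=2$ outside $(0,1)^2$. On each square $Q$, the function $\phi$ takes values in $[U_0(Q),U_1(Q)]$.

Let $\tilde u(x)$ be the mean of $\phi$ on the disc of centre $x'$ and radius $\delta x_3$. If $x\in L_k$ and this disc lies in one square of $\mathcal D_j$, then $|\nabla\tilde u(x)|\le Ch_j/\e_k$; for $j=0$ the bound holds in any case. For $j\le k$, the disc fails to lie in one square of $\mathcal D_j$ on a fraction at most $C\e_k/\e_j$ of $L_k$. Therefore
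\[
\int_{L_k\cap\{x_3>0\}}|\nabla\tilde u|^{3/2}dx\le C\e_k\sum_{j\le k}\frac{\e_k}{\e_j}\Big(\frac{h_j}{\e_k}\Big)^{3/2}\le C2^{-k}.
\]
Set $u:=\tilde u+\zeta(U-\tilde u)$, where $\zeta$ is a cut-off function between $W_{2\delta}$ and $W_{3\delta}$ with $|\nabla\zeta|\le C/x_3$. Around $\mathcal N(Q)$, $Q\in\mathcal D_k$, both $U$ and $\tilde u$ take values in $[U_0(Q),U_1(Q)]$, provided $\delta$ is small. So the correction has gradient at most $Ch_k/\e_k$ there, and $\sum_k\e_k(h_k/\e_k)^{3/2}<\infty$.

We have obtained $u\in SBV(\Omega)$ with $\nabla u\in L^{3/2}$ and $J_u=\Gamma$. Its values lie in $[2,3]$ above $\Gamma$ and in $[-3,-2]$ below. For $\eta\in(0,1/2)$ and $\nu=(\nu',\nu_3)$ define
\[
\psi(x,t):=t^{3/2}\Big(1+\e_k^{-1}\big(t-|\nabla u(x)|-k-1\big)_+\Big)\quad(x\in L_k),\qquad
g(\nu):=|\nu_3|+|\nu'|+\Big(1-\frac{|\nu'|}\eta\Big)_+ .
\]
These functions have the properties listed in the theorem, and $u\in GSBV^\psi(\Omega)$. Fine zigzag surfaces with $|\nu'|=\eta$ show that $\Rg(e_3)\le1+2\eta$.

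\emph{Step 3: almost optimal functions.} Suppose that \eqref{formula} holds for $u$, and let $v_j\to u$ be an optimal sequence. By truncation we may assume that $|v_j|\le3$. By Theorem~\ref{t:lsc}, for large $j$ the function $v=v_j$ satisfies
\[
\int_{J_v}g(\nu_v)\,d\Ht\le1+3\eta,\qquad\int_\Omega\psi(x,|\nabla v|)\,dx\le C.
\]
The second bound implies
\begin{equation}\label{exc}
\int_{L_k}(|\nabla v|-|\nabla u|)_+\,dx\le C(k+1)\e_k\qquad\text{for all }k .
\end{equation}
It also provides $\tau\in(0,1)$, independent of $j$, such that $\int_{\Omega_\tau}|\nabla v|\le\eta$, where $\Omega_\tau:=\Omega\cap\{|x_3|<\tau\}$. By \eqref{coarea} there is $s\in(-1,1)$ for which $E:=\{v>s\}$ has finite perimeter and $\Ht(\partial^*E\cap\Omega_\tau\setminus J_v)\le\eta$.

For large $j$, the set $E$ is close in measure to $\{x_3>0\}$. So for $x'$ outside a set of measure $2\eta$, the vertical line through $x'$ has the following properties. It avoids $\partial^*E\cap\Omega_\tau\setminus J_v$. Its intersection with $E$ contains more than half of $(0,\tau)$ and less than half of $(-\tau,0)$. In particular, it meets $J_v$.

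The integral over $x'$ of the number of intersections with $J_v$ is $\int_{J_v}|\nu_3|\,d\Ht$, which thus lies in $[1-2\eta,1+3\eta]$. The form of $g$ then gives
\begin{equation}\label{tilt}
\int_{J_v}|\nu'|\,d\Ht+\Ht(J_v\cap\Gamma)\le5\eta,\qquad\int_{\partial^*E\cap\Omega_\tau}|\nu'|\,d\Ht\le6\eta .
\end{equation}
Moreover, there is a set $G\subset(0,1)^2$ with $|G|\ge1-7\eta$ over which the vertical line meets $J_v$ only at one height $t(x')$, and meets $E\cap\Omega_\tau$ in the interval $(t(x'),\tau)$. Since $1\le|\nu_3|+|\nu'|$, there is a measure $\mathfrak r$ of total mass at most $C\eta$ such that, for all Borel sets $X$,
\begin{equation}\label{rest}
\Ht(J_v\cap X)\le\mathfrak r(X)+|\{x'\in G:(x',t(x'))\in X\}| .
\end{equation}

\emph{Step 4: a random copy of the network.} For $\mathbf s\in B_\delta\subset\R^3$, move the network by the map $x\mapsto x+|x_3|\mathbf s$. Let $Q\in\mathcal D_k$, $k\ge1$. The image of $\mathcal N(Q)$ lies in $X_Q:=Q\times(\e_{k+1}/2,2\e_k)$, and each point belongs to at most two of these boxes. We call $Q$ \emph{broken} if the image meets $J_v$. We denote by $e(Q)$ the integral of $(|\nabla v|-|\nabla u|)_+$ along the image.

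Each point of $\mathcal N(Q)$ is moved uniformly over a ball of radius comparable with $\e_k$. So the image meets a given ball of radius $r\le\e_k$ with probability at most $Cr^2/\e_k^2$. By the definition of $\Ht$ and by Fubini's theorem,
\begin{equation}\label{avg}
\fint_{B_\delta}\chi_{\{Q\text{ broken}\}}\,d\mathbf s\le C\,\frac{\Ht(J_v\cap X_Q)}{\e_k^2},\qquad
\fint_{B_\delta}e(Q)\,d\mathbf s\le\frac C{\e_k^2}\int_{X_Q}(|\nabla v|-|\nabla u|)_+dx .
\end{equation}
The images of a fixed segment are either parallel or lie on lines through one point of $\{x_3=0\}$. We can therefore apply slicing \cite[Theorem 3.108]{AFP}, after a smooth change of variables in the second case. For a.e.\ $\mathbf s$, the precise representative of $v$ is absolutely continuous on each moved segment which avoids $J_v$, with derivative bounded by $|\nabla v|$.

Let $V_i(Q)$ be the value of $v$ at the image of $P_i(Q)$, and put $\Delta(Q):=V_1(Q)-V_0(Q)$. The integral of $|\nabla u|$ is $0$ along moved wires and $h_k$ along moved bars of generation $k$. So if $Q$ is not broken, the variation of $v$ along an arc in the image of $\mathcal N(Q)$ is at most $e(Q)$ plus the potential drops of the bars in that arc. In particular, for each chain,
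\begin{equation}\label{kir}
|\Delta(Q^i)|\le h_{k+1}+e(Q),\qquad\Big|\Delta(Q)-\sum_{i=1}^n\Delta(Q^i)\Big|\le e(Q).
\end{equation}

Let $\PP$ be the uniform probability for $(x',\mathbf s)\in(0,1)^2\times B_\delta$. Write $Q_k=Q_k(x')$ and $e_k:=e(Q_k)$. From \eqref{exc} and \eqref{avg} we get
\begin{equation}\label{sum}
\EE\,e_k\le C(k+1)2^{-k}h_k,\qquad\sum_k\PP(Q_k\text{ is broken})<\infty .
\end{equation}

\emph{Step 5: oscillations persist along unbroken branches.} Put $D_k:=\min\{|1-\Delta(Q_k)/h_k|,1\}$. Let $Q\in\mathcal D_k$ be unbroken. By \eqref{kir}, the numbers $1-\Delta(Q^i)/h_{k+1}$ are at least $-8e(Q)/h_k$, and their mean over a chain is at most $|1-\Delta(Q)/h_k|+e(Q)/h_k$. The mean of their absolute values is thus at most $|1-\Delta(Q)/h_k|+17e(Q)/h_k$.

Given $k_0$, let $I_k$ be the event that $Q_{k_0},\dots,Q_{k-1}$ are not broken, and let $I:=\bigcap_kI_k$. By the concavity of $\min\{\cdot,1\}$,
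\[
\EE[D_{k+1}\chi_{I_{k+1}}]\le\EE[D_k\chi_{I_k}]+17\,\EE\,e_k/h_k\qquad(k\ge k_0).
\]
Using \eqref{sum}, fix $k_0\geq1$, independent of $j$, such that $2\e_{k_0}<\tau$ and the last terms add up to at most $\eta/2$. Since $v_j\to u$ in measure, we can then fix $j$ so large that $\EE D_{k_0}\le\eta/2$. Restoring the superscripts, we have on both sides
\begin{equation}\label{def}
\EE[D^\pm_k\chi_{I^\pm}]\le\eta\qquad\text{for all }k\ge k_0 .
\end{equation}

\emph{Step 6: the traces do not match.} By \eqref{sum} and the Borel--Cantelli lemma, there is an almost surely finite index $k_1(x',\mathbf s)$ such that, for $k\ge k_1$ and on both sides, $Q_k$ is not broken and $e_k\le2^{-k/2}h_k$. For such $k$,
\[
|V_0(Q_{k+1})-V_0(Q_k)|\le h_k-h_{k+1}+e_k .
\]
Let $v^\pm$ be the traces of $v$ on $\Gamma$. The image of $P_0(Q_k)$ is uniformly distributed in a ball of radius $\delta\e_k$ lying above $\Gamma$, within distance $2\e_k$ of $x'$. Hence $V_0(Q_k)\to v^+(x')$ in probability. Summing the increments, we find that almost surely
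\begin{equation}\label{trace}
|v^+(x')-V_0(Q_k)|\le(1+C2^{-k/2})h_k\qquad\text{for }k\ge k_1 ,
\end{equation}
and likewise below $\Gamma$.

Let $Y:=\{v^+=v^-\}$. Fix a typical $\mathbf s$ and an integer $l$. Let $Y_l$ be the set of points of $Y$ at which $k_1\le l$ and \eqref{trace} holds on both sides. Let $x'\in Y_l$ be a density point of $Y_l$. For large $k$, every child of $Q=Q_k(x')$ meets $Y_l$. Take a chain of the upper network, and points $y\in Q^1\cap Y_l$ and $y^*\in Q^n\cap Y_l$. We have
\[
|V_0(Q)-V_0(Q^1)|\le e_k,\qquad|V_1(Q)-V_0(Q^n)|\le h^+_{k+1}+e_k .
\]
Applying \eqref{trace} at $y$ and $y^*$, with index $k+1$, we deduce
\[
|\Delta^+(Q)|\le3h_{k+1}^++o(h_k^+)+|v^+(y)-v^+(y^*)| .
\]
The last term equals $|v^-(y)-v^-(y^*)|$. By \eqref{trace} on the lower side, it is at most $3h_k^-$.

Now $h^+_{k+1}\le h_k^+/4$. Along a subsequence on which $h_k^-/h_k^+\to0$, which exists by \eqref{mis}, we obtain $\liminf D_k^+\ge1/4$ almost surely on $\{x'\in Y\}$. The same argument applies with the sides exchanged. Fatou's lemma and \eqref{def} give
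\begin{equation}\label{Y}
\PP(\{x'\in Y\}\cap I^\pm)\le4\eta .
\end{equation}

\emph{Step 7: conclusion.} Let $G^-:=\{x'\in G:t(x')<0\}$. We show that over most of $G^-$ the upper network is not broken. For $Q\in\mathcal D_k$ put $G_Q:=\{x'\in G\cap Q:t(x')>\e_{k+1}/2\}$. By \eqref{avg} and \eqref{rest},
\[
\PP(\{x'\in G^-\}\setminus I^+)\le C\sum_{k\ge k_0}\sum_{Q\in\mathcal D_k}\frac{|G^-\cap Q|}{|Q|}\big(\mathfrak r(X_Q)+|G_Q|\big)\le C\eta+C\sum_{k\ge k_0}\sum_{Q\in\mathcal D_k}\min\{|G^-\cap Q|,|G_Q|\}.
\]
For a.e.\ height in $H_k:=(\e_{k+1}/4,\e_{k+1}/2)$, the horizontal section of $E$ contains $G^-\cap Q$ and is disjoint from $G_Q$, up to null sets. We apply the relative isoperimetric inequality in $Q$ to these sections and average over $H_k$. This gives
\[
\min\{|G^-\cap Q|,|G_Q|\}\le C\int_{\partial^*E\cap(Q\times H_k)}|\nu'|\,d\Ht .
\]
The boxes $Q\times H_k$ are disjoint and contained in $\Omega_\tau$. So \eqref{tilt} yields $\PP(\{x'\in G^-\}\setminus I^+)\le C\eta$.

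Since $G^-\subset Y$ up to a null set, \eqref{Y} now gives $|G^-|\le C\eta$. By symmetry $|G\cap\{t>0\}|\le C\eta$, while $|G\cap\{t=0\}|\le5\eta$ by \eqref{tilt}. Altogether $1-7\eta\le|G|\le C\eta$. This is impossible for small $\eta$, and for such $\eta$ formula \eqref{formula} fails.
\end{proof}

\end{document}
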